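\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\bS}{\mathbb S}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\T}{\mathbf T}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\Nis}{\mathrm{Nis}}
\newcommand{\et}{\mathrm{et}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathit{tr}}
\newcommand{\Reps}{\mathrm R\epsilon_*}
\newcommand{\Hom}{\mathcal{H}om}
\DeclareMathOperator{\Spec}{Spec}
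\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[The transfer without representation spheres]{The motivic and \'etale Becker-Gottlieb transfer: a construction without representation spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short construction of the transfer of Carlsson and Joshua. The pre-transfer is written as a diagram of four explicit equivariant maps of ordinary motivic spectra, and the transfer is obtained by passing to orbits. This proves their theorem for special groups, and its \'etale form for all groups, under fewer hypotheses. For non-special groups we obtain their motivic transfer when the fiber is a smooth scheme or the base field has finite cohomological dimension. An example shows that some such hypothesis is necessary.
\end{abstract}
\maketitle

\centerline{\bf Table of contents}
\vskip .2cm
1. Introduction
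\vskip .1cm
2. Basic model category framework
\vskip .1cm
3. The $G$-equivariant pre-transfer
\vskip .1cm
4. Construction of the transfer
\vskip .1cm
5. The motivic transfer for non-special groups

\section{\bf Introduction}

The idea of this paper is visible in the classical case of a compact Lie group $G$ acting on a closed manifold $M$. Becker and Gottlieb \cite{BG75} embed $M$ in a representation $V$ and obtain an equivariant map $S^V \to M_+\wedge S^V$. The Borel construction turns $S^V$ into a sphere bundle, which must then be untwisted by a complementary bundle. However, the dual of $M_+$ is also the function spectrum $F(M_+,\bS)$, on which $G$ acts through $M$ alone. With this model there is nothing to untwist. In exchange one has to invert equivariant maps that are equivalences only after the action is forgotten, but the Borel construction inverts these anyway.

Carlsson and Joshua \cite{CJ} adapt the first method to motivic and \'etale homotopy theory. This leads them to spectra indexed by representations, to two further categories linking these with ordinary spectra, to affine replacements of the base, and to compatible choices of complementary bundles. Our goal is to show that the second method needs none of this.

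\vskip .2cm
{\bf Basic framework.} Let $k$ be a field and $G$ a linear algebraic group over $k$. Presheaves are simplicial presheaves on the category $\Sm_k$ of smooth separated $k$-schemes of finite type. Let $X$ and $Y$ be presheaves with $G$-actions and $f:X\to X$ an equivariant map. Let $\cE$ be a commutative motivic ring spectrum, for instance the sphere spectrum $\bS$. The letter $\tau$ denotes the Nisnevich or the \'etale topology, and we put
\[
\SH_{\Nis}=\SH(k,\cE),\qquad \SH_{\et}=\SH(k_{\et},\epsilon^*\cE).
\]
Here $\epsilon^*$ is \'etale realization, which we usually omit from the notation for objects. If $\cX=\cE\wedge X_+$ is dualizable in $\SH_\tau$, with co-evaluation $c$ and evaluation $e$, the {\it pre-transfer} of Dold and Puppe \cite{DP} is
\begin{equation}\label{pretransfer}
\tr'(f):\ \cE\xrightarrow{\ c\ }\cX\wedge D\cX\cong D\cX\wedge\cX\xrightarrow{\id\wedge (f,f)}D\cX\wedge\cX\wedge\cX\xrightarrow{e\wedge\id}\cX ,
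\end{equation}
where smash products and duals are taken over $\cE$.

\vskip .2cm
{\it The Borel construction.} As in \cite{CJ}, there are three basic contexts:
\begin{enumerate}[\rm(a)]
\item $E\to B$ is a $G$-torsor in $\Sm_k$;
\item $E\to B$ is the $m$-th approximation $EG^{gm,m}\to BG^{gm,m}$ to the universal torsor;
\item $E\to B$ is the colimit over $m$ of the torsors in (b).
\end{enumerate}
We write $E\times_G^{\tau}Y$ for the $\tau$-sheafification of the presheaf quotient $(E\times Y)/G$.

\begin{theorem}\label{main}
Suppose that $\cE\wedge X_+$ is dualizable in $\SH_\tau$. Then in each of the three contexts, and for every $Y$, there is a map
\[
\tr(f_Y):\ \cE\wedge (E\times_G^{\tau}Y)_+\longrightarrow \cE\wedge (E\times_G^{\tau}(Y\times X))_+
\]
in $\SH_\tau$ with the following properties.
\begin{enumerate}[\rm(i)]
\item It is natural for equivariant maps $E\to E'$ and $Y\to Y'$.
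\item For the trivial torsor $E=G\times B$ it is $\id_{(B\times Y)_+}\wedge\tr'(f)$.
\item The maps $\tr(f_Y)^m$ of context {\rm(b)} are compatible as $m$ varies, and the map of context {\rm(c)} is their colimit.
\item If the hypothesis holds for $\tau=\Nis$, it holds for $\tau=\et$, and $\epsilon^*$ sends the first transfer to the second.
\end{enumerate}
\end{theorem}

For special $G$, the Borel construction of \cite[\S 8.3]{CJ} is $E\times_G^{\Nis}Y$. Theorem \ref{main} therefore contains \cite[Theorem 1.3]{CJ} for special groups. It also contains the \'etale part of that theorem for all groups, without the finiteness conditions on $k$ or the completeness of $\cE$ assumed there. A bare existence statement would be satisfied by the zero maps, so from now on a {\it transfer} means a family of maps with properties (i) and (ii).

It remains to discuss the motivic assertion for non-special groups. For these, \cite{CJ} assumes that $k$ is infinite and uses the Borel construction
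\[
E_Y=\Reps(E\times_G^{\et}Y).
\]
This is an \'etale-local fibrant replacement, regarded as a Nisnevich presheaf. In this setting property (ii) is read through the canonical maps from a presheaf to its replacement. Let $L=\Reps\epsilon^*$ denote the \'etale localization of motivic spectra. The map to be constructed has the form
\begin{equation}\label{form}
A\wedge (E_Y)_+\longrightarrow A\wedge (E_{Y\times X})_+ .
\end{equation}
In the statement of \cite[Theorem 1.3]{CJ} one has $A=\cE$. In the construction \cite[Definition 8.8]{CJ}, and in its restatement in \cite[\S 2]{CJ2}, one has $A=L\cE$. Let $p$ be the exponential characteristic of $k$.

\begin{theorem}\label{nonspecial}
Let $G$ be any linear algebraic group.
\begin{enumerate}[\rm(i)]
\item If $\cE\wedge X_+$ is dualizable in $\SH_{\et}$, there is a transfer $L(\cE\wedge (E_Y)_+)\to L(\cE\wedge (E_{Y\times X})_+)$ in $\SH(k,\cE)$.
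\item If moreover $k$ has finite cohomological dimension, this transfer has the form \eqref{form} with $A=L\cE$.
\item If $k$ is infinite and $X\in\Sm_k$, there is a transfer \eqref{form} for every spectrum $A$ on which $p$ is invertible. This includes $A=L\cE$. It includes $A=\cE$ if $k$ has characteristic $0$, or if $\cE$ is $\bZ_{(\ell)}$-local for a prime $\ell\ne p$.
\item For $k=\bR$ and $G=\bZ/2$, there is an $X$ with $\Sigma^\infty_{\T}X_+\simeq\bS$ for which $f=\id$ has no transfer \eqref{form}, either with $A=\bS$ or with $A=L\bS$.
\end{enumerate}
\end{theorem}

Part (iii) gives both versions of \eqref{form} in all the cases where \cite[Theorem 1.2]{CJ} verifies dualizability. {\it The one claim of \cite{CJ} on the existence of the transfer that we do not recover} is \eqref{form} for non-special $G$ and an arbitrary presheaf $X$, beyond what (i) and (ii) provide. By (iv), no transfer exists in that generality. The step of their argument that does not carry over appears to be \cite[\S 8.4, Step 4]{CJ}, since $\Reps$ need not preserve pushouts.

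\vskip .2cm
{\it Earlier work.} The plan of feeding an equivariant pre-transfer into the Borel construction comes from \cite{BG75}. The observation that non-equivariant duality suffices for this in the motivic setting, provided fibrant replacements carry $G$-actions, comes from \cite{CJ}. In topology the use of spectra with a naive action and of their homotopy orbits is well established: see Dwyer \cite{Dw} for transfers, and also Klein \cite{Kl}. What we add is that this method applies directly to presheaves of groups, so that the action on the sphere spectrum required in \cite[Remark 4.7]{CJ} can be dropped.

The shortest earlier motivic construction known to us is Levine's \cite[\S 1]{Lev}. It generalizes one of Hoyois \cite[Remark 3.5]{Ho}, and was extended in $\infty$-categorical language by Kleen \cite{Kle}. Levine works in $\SH(B)$, proves by descent that a Nisnevich-locally trivial bundle of smooth schemes with dualizable fiber is dualizable there, and pushes the pre-transfer down to $k$. Our proof of Theorem \ref{main} stays over $k$. It uses no change of base, no descent for dualizability and no limits of categories, and it treats arbitrary presheaves, both topologies and the colimit over $m$ at once. Levine's method is used only for Theorem \ref{nonspecial}(iii).

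\vskip .2cm
Section 2 recalls the model structures and proves a lemma on orbits. Section 3 writes down the pre-transfer, and section 4 deduces Theorem \ref{main}. Section 5 proves Theorem \ref{nonspecial}. No result of \cite{CJ} is used.

\section{\bf Basic model category framework}

Let $\cM$ be the category of $\cE$-modules in symmetric $\T$-spectra of pointed presheaves. Call a map $M\to N$ in $\cM$ a {\it sectionwise equivalence} if $M_n(U)\to N_n(U)$ is a weak equivalence of simplicial sets for all $n$ and all $U\in\Sm_k$.

We give $\cM$ the usual stable model structure built on the injective model structure for presheaves. For $\tau=\Nis$ this is Jardine's \cite[Theorem 4.15, Proposition 4.19]{Ja}, passed to modules by \cite[Theorem 4.1]{SS}. For $\tau=\et$ it is the left Bousfield localization of the former at the desuspended \'etale-local equivalences. This localization is monoidal \cite[\S 4]{Bar}, because local equivalences are stable under products. We need only the following standard properties.
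\begin{enumerate}
\item[(M1)] $\cM$ is a combinatorial symmetric monoidal model category with homotopy category $\SH_\tau$. The identity functor, from the Nisnevich to the \'etale structure, induces $\epsilon^*$.
\item[(M2)] The module $Z_+\wedge\cE$ is cofibrant for every presheaf $Z$, and the functor $Z\mapsto Z_+\wedge\cE$ sends $\tau$-local equivalences to weak equivalences.
\item[(M3)] Trivial fibrations are sectionwise equivalences, and sectionwise equivalences are weak equivalences.
\end{enumerate}
By (M1) and (M2), the functor $Z_+\wedge-$ is left Quillen on $\cM$. We write $M\mapsto M^Z$ for its right adjoint.

Let $\cM^G$ be the category of objects of $\cM$ with an action $G_+\wedge M\to M$. The actions on $\cE$ and on $\T$ are {\it trivial}. If $G$ acts on $Z$ and on $M$, it acts diagonally on $Z_+\wedge M$, and it acts on $M^Z$ by $(g\varphi)(z)=g\varphi(g^{-1}z)$. We put
\[
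Z_+\wedge_G M=(Z_+\wedge M)/G ,
\]
with orbits formed at each level and over each $U$, without sheafification. We call $Z$ {\it free} if $G(U)$ acts freely on the simplices of $Z(U)$ for all $U$.

\begin{lemma}\label{orbits}
\begin{enumerate}[\rm(i)]
\item $\cM^G$ has a model structure whose weak equivalences and fibrations are the maps that are such in $\cM$.
\item If $Z$ is free, the functor $Z_+\wedge_G-:\cM^G\to\cM$ preserves all weak equivalences.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The forgetful functor $\cM^G\to\cM$ preserves colimits and has the left adjoint $G_+\wedge-$. If $j$ is a trivial cofibration in $\cM$, so is $G_+\wedge j$. Hence transfinite composites of pushouts of the maps $G_+\wedge j$ are weak equivalences. As all objects are small, Kan's lifting theorem \cite[Theorem 11.3.2]{Hir} gives the model structure.

(ii) The right adjoint $N\mapsto N^Z$ preserves fibrations and trivial fibrations. So our functor is left Quillen, and it preserves weak equivalences between cofibrant objects. Cofibrant replacements may be taken to be trivial fibrations. By (M3), it therefore suffices to show that the functor preserves sectionwise equivalences.

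At level $n$ and over $U$, the spectrum $Z_+\wedge_GM$ is the cofiber of the inclusion
\[
Z(U)/G(U)\longrightarrow \bigl(Z(U)\times M_n(U)\bigr)/G(U).
\]
The discrete group $G(U)$ acts freely, so the target is a homotopy orbit space. It is therefore invariant under equivariant maps of $M_n(U)$ that are weak equivalences, and so is the cofiber.
\end{proof}

\section{\bf The $G$-equivariant pre-transfer}

Choose a trivial cofibration $r:\cE\to R$ in $\cM$ with $R$ fibrant, and let $G$ act trivially on $R$. Then choose a trivial cofibration $q:X_+\wedge R\to Q$ in $\cM^G$ with $Q$ fibrant. Consider the diagram
\begin{equation}\label{zigzag}
\cE\xrightarrow{\ \eta\ }Q^X\xleftarrow{\ \nu\ }X_+\wedge R^X\xrightarrow{\ \theta\ }X_+\wedge R\xleftarrow{\id\wedge r}X_+\wedge\cE ,
\end{equation}
where
\[
\eta(s)(y)=q(y\wedge r(s)),\qquad
\nu(x\wedge\varphi)(y)=q(x\wedge\varphi(y)),\qquad
\theta(x\wedge\varphi)=f(x)\wedge\varphi(f(x)).
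\]
In other words, if $\mathrm{ev}:X_+\wedge R^X\to R$ denotes evaluation, then $\eta$ is adjoint to $q\circ(\id\wedge r)$, the map $\nu$ is adjoint to $q\circ(\id\wedge\mathrm{ev})$, and $\theta=(\id\wedge\mathrm{ev})\circ((f,f)\wedge\id)$. Since $q$, $r$, $f$ and $\mathrm{ev}$ are equivariant, \eqref{zigzag} is a diagram in $\cM^G$.

\begin{proposition}\label{key}
Suppose that $\cX=\cE\wedge X_+$ is dualizable in $\SH_\tau$. Then the two backward arrows in \eqref{zigzag} are weak equivalences. After the action is forgotten, \eqref{zigzag} represents $\tr'(f)$.
\end{proposition}

\begin{proof}
Lemma \ref{orbits}(ii) for the trivial group shows that $X_+\wedge-$ preserves all weak equivalences. Hence $\id\wedge r$ is a weak equivalence, and $Q$ is a fibrant model of $\cX$. As $\cX$ is cofibrant and $R$ and $Q$ are fibrant, we have in $\SH_\tau$
\[
R^X=D\cX,\qquad X_+\wedge R^X=\cX\wedge D\cX,\qquad Q^X=\Hom(\cX,\cX).
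\]
Under these identifications $\nu$ is the canonical map $\cX\wedge D\cX\to\Hom(\cX,\cX)$, and $\eta$ is the adjoint of $\id_{\cX}$. For a dualizable object the canonical map is an isomorphism, and $\nu^{-1}\eta$ is the co-evaluation \cite[\S 1]{DP}. Finally, $\theta$ is by its definition the composite of the remaining arrows in \eqref{pretransfer}.
\end{proof}

\section{\bf Construction of the transfer}

\begin{proof}[Proof of Theorem \ref{main}]
{\it Step 1: the map.} In each of the three contexts $E$ is free, and hence so is $Z=E\times Y$. Apply $Z_+\wedge_G-$ to \eqref{zigzag}. Because $G$ acts trivially on $\cE$, the result is
\begin{equation}\label{borel}
(Z/G)_+\wedge\cE\to Z_+\wedge_GQ^X\leftarrow Z_+\wedge_G(X_+\wedge R^X)\to Z_+\wedge_G(X_+\wedge R)\leftarrow((Z\times X)/G)_+\wedge\cE .
\end{equation}
The backward arrows are weak equivalences, by Proposition \ref{key} and Lemma \ref{orbits}(ii). By (M2), sheafification identifies the two ends in $\SH_\tau$ with $\cE\wedge(E\times^\tau_GY)_+$ and $\cE\wedge(E\times_G^\tau(Y\times X))_+$. We define $\tr(f_Y)$ to be the map represented by \eqref{borel}.

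\vskip .1cm
{\it Step 2: properties} (i)--(iii). The diagram \eqref{borel} is a functor of $Z$, which gives (i). This functor preserves sequential colimits. So the diagrams for $EG^{gm,m}$ form a strictly commuting sequence whose colimit is the diagram for context (c). Being filtered, this colimit is also a homotopy colimit, which gives (iii). If $E=G\times B$, then $Z_+\wedge_GM\cong(B\times Y)_+\wedge M$, naturally in $M\in\cM^G$. Thus (ii) follows from Proposition \ref{key}.

\vskip .1cm
{\it Step 3: independence of choices, and property} (iv). Let $r':\cE\to R'$ and $q':X_+\wedge R'\to Q'$ be a second choice. By the lifting property there is $a:R\to R'$ with $ar=r'$, and then an equivariant $b:Q\to Q'$ with $bq=q'(\id\wedge a)$. These define a map between the two diagrams \eqref{zigzag} which is the identity at both ends. Hence the two choices give the same transfer.

The functor $\epsilon^*$ is monoidal, so it preserves dualizability. An \'etale-fibrant module is Nisnevich-fibrant, so the argument just given applies when $(r,q)$ is chosen for $\tau=\Nis$ and $(r',q')$ for $\tau=\et$. This proves (iv).
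\end{proof}

\begin{remark}
Let $\pi:(Z\times X)/G\to Z/G$ be the projection. Functoriality of \eqref{borel} for the map $Z\to (Z/G)\times Z$ gives $(\pi,\id)\circ\tr=(\id\wedge\tr)\circ\Delta$. In cohomology this is the formula $\tr^*(\pi^*\alpha\cdot\beta)=\alpha\cdot\tr^*\beta$, on which the splittings of \cite{CJ2} rest. Our map and that of \cite{CJ} start from the same pre-transfer \eqref{pretransfer}. We do not compare them further.
\end{remark}

\section{\bf The motivic transfer for non-special groups}

This section proves Theorem \ref{nonspecial}. We use three known results.
\begin{enumerate}
\item[(A)] Over any field $K$ of exponential characteristic $p$, suspension spectra of smooth schemes of finite type, and hence all compact objects, are dualizable in $\SH(K)[1/p]$. This is \cite[Theorem 3.2.1]{EK}, which extends a theorem of Riou.
\item[(B)] The integer $p$ is invertible in $\SH(k_{\et})$ \cite[Theorem A.1]{BH}.
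\item[(C)] If $k$ has finite cohomological dimension, \'etale hypersheaves of spectra on $\Sm_k$ are closed under homotopy colimits of presheaves \cite[Lemma 2.16]{Ba}. Hence \'etale-local motivic spectra are closed under homotopy colimits.
\end{enumerate}
Recall also that a presheaf $W$ is the homotopy colimit of the schemes $U$, indexed by its simplices $U\times\Delta[n]\to W$.

\subsection{Proof of (i) and (ii)}
The map $E\times_G^{\et}Y\to E_Y$ is an \'etale-local equivalence. So (i) follows by applying $\Reps$ to the \'etale transfer of Theorem \ref{main}.

For (ii) we show that $L\cE\wedge W_+\simeq L(\cE\wedge W_+)$ for every presheaf $W$. The map $\cE\wedge W_+\to L\cE\wedge W_+$ is an \'etale equivalence, so it suffices to see that its target is \'etale-local. By (C) we may assume $W\in\Sm_k$. By (A), $\Sigma^\infty_{\T}W_+[1/p]$ has a dual $D$, and by (B) we have $L\cE\wedge W_+\simeq\Hom(D,L\cE)$. This is \'etale-local, because smashing with $D$ preserves \'etale equivalences. \qed

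\subsection{Proof of (iii)}
It is enough to treat $A=\bS[1/p]$, since the resulting map can be smashed with any other $A$. We invert $p$ throughout this proof. We follow Levine's method \cite[\S 1]{Lev}, with a homogeneity argument in place of local triviality.

Let $\cT$ be the category of $G$-torsors $P\to U$ in $\Sm_k$ and equivariant maps. The form $X_P=P\times_G^{\et}X$ is a smooth separated algebraic space of finite type over $U$. Such a space is built from smooth $U$-schemes by finitely many Nisnevich squares \cite{St}. It therefore defines a compact object $\cX_P\in\SH(U)$, compatibly with products and pull-backs.

\vskip .1cm
{\it Step 1: each $\cX_P$ is dualizable.} Embed $G$ in $\GL_n$ and let $S=\GL_n/G$. Since $\GL_n$-torsors are Zariski-locally trivial, every $P$ is Zariski-locally a pull-back of $\GL_n\to S$. Dualizability is Zariski-local and stable under pull-back \cite[Proposition 1.2]{Lev}, so we may assume that $P$ is this torsor.

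By (A), $\cX_P$ is dualizable over the function field $K$ of $S$. Its dual is compact, because the unit is compact. Compact objects of $\SH(K)$, maps between them and identities between such maps all spread out to non-empty open subschemes of $S$ \cite[Proposition C.12]{Ho}. Applying this to the dual, the evaluation, the co-evaluation and the two triangle identities, we find a non-empty open $V\subset S$ over which $\cX_P$ is dualizable.

Left translation by $g\in\GL_n(k)$ is an automorphism of $P$ in $\cT$, so $\cX_P$ is also dualizable over $gV$. As $k$ is infinite, $\GL_n(k)$ is dense in $\GL_n$, and the sets $gV$ cover $S$. Thus $\cX_P$ is dualizable.

\vskip .1cm
{\it Step 2: a natural transformation on $\cT$.} The $\cX_P$ form an object of the symmetric monoidal $\infty$-category $\lim_{P\in\cT^{op}}\SH(U)$. This object has a diagonal and an endomorphism induced by $f$. An object of such a limit is dualizable if its components are \cite[Proposition 4.6.1.11]{Lur}, so formula \eqref{pretransfer} defines a pre-transfer in the limit. Apply to it the left adjoints $u_\sharp$ of pull-back along the structure maps $u:U\to\Spec k$, as in the construction of motivic colimits \cite{BEH}. We obtain a natural transformation
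\[
t_P:\Sigma^\infty_{\T}U_+\longrightarrow\Sigma^\infty_{\T}(X_P)_+
\]
of functors from $\cT$ to the $\infty$-category $\SH(k)$.

\vskip .1cm
{\it Step 3: arbitrary $Y$.} Let $W$ be a presheaf over $B$. Each simplex $U\times\Delta[n]\to W$ determines a torsor $P=U\times_BE$, and $X_P=U\times_B(E\times_G^{\et}X)$. The homotopy colimit of the corresponding maps $t_P$ is a map
\[
\Sigma^\infty_{\T}W_+\longrightarrow\Sigma^\infty_{\T}\bigl(W\times_B(E\times_G^{\et}X)\bigr)_+ .
\]
Now take $W=E_Y$. The presheaf $W\times_B(E\times_G^{\et}X)$ satisfies \'etale hyperdescent, and it is stalkwise equivalent to $E\times_G^{\et}(Y\times X)$. It is therefore a model for $E_{Y\times X}$, and we have a map \eqref{form}.

The construction is natural in $E$ and $W$, and it commutes with homotopy colimits in $W$, in particular with the colimit over $m$. If $E$ is trivial, all the torsors $P$ are compatibly pulled back from $G\to\Spec k$, so the map is $\id_{W_+}\wedge\tr'(f)$. Hence it is a transfer. \qed

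\subsection{Proof of (iv)}
Let $k=\bR$, $G=\bZ/2$, $E=\Spec\bC$ and $B=Y=\Spec\bR$.

\vskip .1cm
{\it Step 1: an acyclic $G$-space without homotopy fixed points.} By the Kan-Thurston theorem, in the form \cite[Theorem A]{Lea}, there is a map $N\to\bR\mathrm P^\infty$ which is a homology isomorphism for all local coefficients, with $N$ an increasing union of finite aspherical complexes. In particular $\pi_1N$ is torsion-free. Let $F\to N$ be the pull-back of the double cover $S^\infty\to\bR\mathrm P^\infty$. Taking coefficients in $\bZ[G]$ shows that $F$ is acyclic. An equivariant map $S^\infty\to F$ would split $\pi_1N\to\bZ/2$, so the homotopy fixed point space $F^{hG}$ is empty.

Let $X$ be the constant sheaf on the singular complex of $F$. As $F$ is acyclic, $\Sigma^\infty_{\T}X_+\simeq\bS$. This is dualizable, and the trace of its identity is $1$.

\vskip .1cm
{\it Step 2: the Borel construction has no real points.} Put $W=\Reps(E\times_G^{\et}X)$. Its value at $\Spec\bC$ is an \'etale stalk, namely $F$, with the Galois group acting by the given action. By descent, $W(\Spec\bR)\simeq F^{hG}=\emptyset$. Hence $W$ is a homotopy colimit of smooth schemes without real points.

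(The same holds if $\Reps$ is taken to include $\mathbb A^1$-localization. Indeed, $W$ maps to the presheaf $U\mapsto\mathrm{Map}_G(S^\infty\times U(\bC),F)$. This is $\mathbb A^1$-invariant, satisfies \'etale hyperdescent \cite[\S 5]{DI}, and is empty at $\Spec\bR$.)

\vskip .1cm
{\it Step 3: the contradiction.} Let $H\in\SH(\bR)$ be the ring spectrum representing \'etale cohomology with $\bZ/2$-coefficients, and write $H^*_{\et}(\bR,\bZ/2)=\mathbb F_2[\rho]$. If $U$ has no real points, then $H^n_{\et}(U,\bZ/2)=H^n(U(\bC)/G,\bZ/2)$ vanishes for $n>2\dim U$ \cite{Cox}. Since $\rho^n$ acts on $H\wedge U_+$ by cap product with its pull-back to $U$, we get $H[\rho^{-1}]\wedge U_+=0$. By Step 2, $H[\rho^{-1}]\wedge W_+=0$.

Suppose that a transfer \eqref{form} exists with $A=\bS$ or $A=L\bS$. As $H$ is \'etale-local, its unit factors through $A$. The composite
\[
\bS\to A\xrightarrow{\ \tr\ }A\wedge W_+\to A\to H
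\]
is a class $d\in H^0_{\et}(\bR,\bZ/2)$. Its image in $H[\rho^{-1}]$ factors through $H[\rho^{-1}]\wedge W_+=0$. So $\rho^nd=0$ for some $n$, and therefore $d=0$.

On the other hand, $E$ becomes trivial on pulling back along $\Spec\bC\to B$. By the two defining properties of a transfer, the image of $d$ in $H^0_{\et}(\bC,\bZ/2)$ is the trace of the identity of $\Sigma^\infty_{\T}X_+$, which is $1$. This is a contradiction. \qed

\end{document}
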